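# Computing the memory of an ω-regular objective is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The memory of an objective is the least number of memory states that suffices in every game that Eve wins with that objective. Casares and Ohlmann showed that deciding "memory at most $k$" for a deterministic parity automaton is in NP, and left its exact complexity open. We prove that it is NP-complete for every fixed $k\ge3$. For every fixed $k\ge4$, hardness already holds for regular reachability objectives, and also for prefix-independent objectives, whether strategies are pure or randomised. With $k$ in the input, the randomised problem is also coNP-hard. The proofs build on Horn's analysis of randomised memory in Muller games.

## 1. Introduction

Kopczyński [Kop08] asked how to compute the memory of an ω-regular objective. The input is the objective alone, and the answer must hold for all arenas.

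### Previous results

- For Muller objectives, the memory can be read off the Zielonka tree (Dziembowski, Jurdziński and Walukiewicz [DJW97]). Horn [Hor09] gave the corresponding formula for randomised strategies.
- For regular safety objectives, the memory is the width of the inclusion order on nonempty residuals (Colcombet, Fijalkow and Horn [CFH24]). It is therefore computable in polynomial time.
- Whether an ω-regular objective has memory 1 is decidable in polynomial time (Casares and Ohlmann [CO24]).
- *Chromatic* memory, whose updates see only letters, gives NP-complete problems for Muller objectives [Cas22] and for regular safety and reachability objectives [BFRV23]. It differs from general memory on these classes, and [BFRV23] leaves the general memory of reachability objectives open.
- The best general result is due to Casares and Ohlmann [CO25]: given a deterministic parity automaton and $k$, deciding whether its language has memory at most $k$ is in NP. They list the exact complexity as an open problem, noting that no NP-hardness result is known for non-chromatic memory.

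### New results

We consider three measures, defined in Section 2:

- $\mathrm{mem}$, the memory of [CO25];
- $\mathrm{mem}_0$, the classical memory over arenas with a letter on every edge;
- $\mathrm{rmem}$, the memory of almost-surely winning strategies with randomised moves and updates, as in [Hor09].

They satisfy $\mathrm{rmem}\le\mathrm{mem}_0\le\mathrm{mem}$. The alphabet is part of the input throughout.

**Theorem 1.** Fix $k\ge4$. From a 3-CNF formula $\varphi$ one can compute in polynomial time a DFA for a language $K\subseteq\Sigma^*$, and deterministic parity automata for $K\Sigma^\omega$ and $\Sigma^*K^\omega$, such that each of these two objectives $W$ satisfies:

- if $\varphi$ is satisfiable, then $\mathrm{mem}(W)\le k$;
- if $\varphi$ is unsatisfiable, then $\mathrm{rmem}(W)>k$.

Thus "memory at most $k$" is NP-hard for all three measures. The reachability case contrasts with the polynomial bound for safety objectives.

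**Theorem 2.** Deciding $\mathrm{mem}(W)\le3$ is NP-hard for objectives given by deterministic co-Büchi automata.

With the NP upper bound of [CO25], these theorems settle the open problem.

**Corollary.** Deciding $\mathrm{mem}(W)\le k$ for a deterministic parity automaton is NP-complete, both when $k$ is part of the input and for every fixed $k\ge3$. Unless P = NP, $\mathrm{mem}$ cannot be approximated in polynomial time within any factor smaller than $4/3$.

**Theorem 3.** From a graph $H=(N,E)$ without isolated vertices one can compute in polynomial time a deterministic Büchi automaton whose language $W_H$ satisfies
$$\mathrm{rmem}(W_H)=1+|E|+\alpha(H),$$
where $\alpha(H)$ is the independence number.

So, with $k$ in the input, deciding $\mathrm{rmem}(W)\le k$ is both NP-hard and coNP-hard. Unless NP = coNP, the NP upper bound of [CO25] does not extend to randomised strategies.

### Method

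Horn's lower bound [Hor09, §5] confronts Eve with positional strategies of Adam that punish any deviation from a prescribed branch. An almost-surely winning strategy must reserve separate memory states for incompatible branches, even if its moves and updates are random.

We apply this counting argument when the memory budget is almost exhausted. At a vertex with no memory to spare, Eve's move determines her memory state. At a vertex with one spare state, she can use it for only one of two purposes, and this choice encodes a Boolean variable. An unsatisfied clause then gives Adam a positional strategy that traps her forever. Theorem 3 uses Horn's other idea: one randomising memory state can replace several sibling leaves of the Zielonka tree.

For the pure upper bounds, Eve plays as if she were in the least winning state of a chain. This idea comes from [CFH24], and Lemma 4 is a variant of the sufficiency of ε-completions in [CO25].

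## 2. Definitions and tools

An *arena* is a possibly infinite directed multigraph with an initial vertex and no dead ends. Each vertex belongs to Eve or Adam, and each edge is labelled by a letter of $\Sigma$ or by $\varepsilon$. Eve wins a play for the objective $W\subseteq\Sigma^\omega$ if erasing the $\varepsilon$'s leaves an infinite word in $W$. She *wins the arena* if she has a strategy all of whose plays she wins.

A *pure strategy with memory $M$* consists of:

- an initial memory state;
- a move function, from Eve's vertices and memory states to outgoing edges;
- an update function, from memory states and edges to memory states.

In a *randomised* strategy, all three give probability distributions. Such a strategy is *almost-sure* if it wins with probability 1 against every strategy of Adam. Adam sees the play but not the memory.

We define $\mathrm{mem}(W)$ as the least $k$ such that, in every arena she wins, Eve has a pure winning strategy with $k$ memory states that never changes its memory on an $\varepsilon$-edge. Restricting to arenas without $\varepsilon$-edges gives $\mathrm{mem}_0(W)$. Restricting further to finite arenas, and allowing randomised almost-sure strategies, gives $\mathrm{rmem}(W)$.

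Automata are finite and deterministic, with partial transitions written $q\cdot a$. We put $q\cdot\varepsilon=q$. A word without a run is rejected. A Rabin condition is a list of pairs of sets of transitions. A run is accepting if, for some pair, it uses the first set infinitely often and the second finitely often. Büchi conditions are a special case.

We use one standard theorem [Kla94, Zie98]: *in a Rabin game on any arena, Eve has a single positional strategy that wins from all her winning positions, and Adam wins from all other positions.*

### Upper bounds from chains

An automaton with partially ordered states is *monotone* if, whenever $p\le q$ and $p\cdot a$ is defined, $q\cdot a$ is defined and $p\cdot a\le q\cdot a$.

Fix a partition of the states into chains. A *drop* is a step from a state to a strictly smaller state of the same chain, reading no letter. A *lossy run* is a path made of transitions and drops. In a monotone automaton, induction gives:

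$$\text{if a lossy run from } q \text{ reads } u \text{ and ends in } p,\text{ then } q\cdot u \text{ is defined and } q\cdot u\ge p.\tag{1}$$

**Lemma 4.** Let $\mathcal A$ be a Rabin automaton whose states are partitioned into $k$ chains. Suppose $L(\mathcal A)$ contains every infinite word read by a lossy run from the initial state that is accepting or has infinitely many drops. Then $\mathrm{mem}(L(\mathcal A))\le k$.

*Proof.* Take an arena that Eve wins and form its product with $\mathcal A$. An undefined transition loses for Eve, and $\varepsilon$-edges belong to no Rabin set. Let $Z$ be her winning region and $\tau$ a positional strategy winning from all of $Z$.

The memory states are the chains, starting with the chain of the initial state $q_0$. At vertex $v$ with memory $m$, let $p$ be the least state of $m$ with $(v,p)\in Z$. If Eve owns $v$, she plays $\tau(v,p)$. After an edge labelled $a$, the memory becomes the chain of $p\cdot a$. In particular, $\varepsilon$-edges leave it unchanged.

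Consider a play with vertices $v_i$ and labels $a_i$. Let $p_i$ be the state selected at $v_i$, and put $q_{i+1}=p_i\cdot a_i$. Inductively, $(v_i,q_i)\in Z$ and $q_i$ lies in the current chain. Hence $p_i$ exists and $p_i\le q_i$, so these states form a lossy run.

If the run has finitely many drops, a suffix is a play of $\tau$ from $Z$. It then reads infinitely many letters and is accepting. If it has infinitely many drops, it also reads infinitely many letters, since chains are finite. In both cases the hypothesis applies. ∎

### Committed memory states

Fix an automaton $\mathcal A$, a finite arena and a randomised strategy $\sigma$. A triple $(v,m,q)$ is *reachable* if there is a finite play ending at $v$ such that:

- its word leads $\mathcal A$ from the initial state to $q$;
- when Adam follows that play, with positive probability it occurs and ends with memory $m$.

A memory state $m$ is *committed* to an edge at Eve's vertex $v$ if $\sigma$ chooses that edge with probability 1 at $(v,m)$.

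**Observation 5.** Let $\sigma$ be almost-sure for $L(\mathcal A)$, and let $(v,m,q)$ be reachable with $v$ owned by Eve. Every edge chosen with positive probability at $(v,m)$ has a label defined at $q$. If only one edge leaving $v$ has such a label, then $m$ is committed to it.

Otherwise Adam could produce, with positive probability, a word without a run.

### Automata from posets

Let $P$ be a finite poset and $R\subseteq P\times P$ a set of *arcs*. Add a greatest element $\top$ and put $Q=P\cup\{\top\}$. Introduce a *guard* letter $[p]$ for every $p\in Q$, and an *arc letter* $\langle p,q\rangle$ for every arc $(p,q)$. Their transitions are

$$r\cdot[p]=r\quad\text{if } r\ge p,\qquad\qquad
r\cdot\langle p,q\rangle=\begin{cases}q&\text{if } r=p,\\ \top&\text{if } r>p.\end{cases}$$

Both are undefined when $r\not\ge p$. This transition system $\mathcal T(P,R)$ is monotone. For guards this is immediate. For arc letters, $p\le r<r'$ implies $r'\cdot\langle p,q\rangle=\top$.

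## 3. Theorem 1 for reachability objectives

Write each clause of $\varphi$ as $C=\ell_{C,1}\vee\ell_{C,2}\vee\ell_{C,3}$.

### 3.1 The objective

The poset $P$ contains the following blocks, in the order listed:

1. For each variable $x$, a block $\{b_x,a_x,b_{\neg x},a_{\neg x}\}$, whose only strict comparisons are $b_x<a_x$ and $b_{\neg x}<a_{\neg x}$.
2. For each clause $C$, an antichain $\{c_{C,1},c_{C,2},c_{C,3}\}$.
3. The block $\{h\}$.
4. The block $\{o\}$.

Variables and clauses are taken in any fixed order. Every element of an earlier block is below every element of a later block. In addition, $P$ contains a set $D$ of $k-4$ padding elements, each incomparable with all other elements of $P$.

The arcs are:

- $(c_{C,i},a_{\ell_{C,i}})$ for all $C$ and $i$;
- $(b_\ell,h)$ for every literal $\ell$;
- $(o,p)$ for every $p\in P\setminus\{o\}$.

Extend $\mathcal T(P,R)$ by a letter $\sharp$ that sends every state to $\top$. This preserves monotonicity. Let $\Gamma$ be the resulting alphabet, let $\mathsf f$ be a new letter, and put
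$$\Sigma=\Gamma\cup\{\mathsf f\},\qquad K=\{u\mathsf f: u\in\Gamma^*,\ o\cdot u=\top\}.$$

Clearly $K$ has a DFA of polynomial size. To recognise $K\Sigma^\omega$, start in $o$ and add a state $\mathsf{win}>\top$, with an accepting loop on every letter. Put $\top\cdot\mathsf f=\mathsf{win}$ and leave $\mathsf f$ undefined on $P$. Call this Büchi automaton $\mathcal A$.

### 3.2 A satisfying assignment bounds the memory in all arenas

**Lemma 6.** If $\varphi$ is satisfiable, then $Q$ has a partition into $k$ chains, one of them $\{\top\}$, such that every lossy run over $\Gamma$ has finitely many drops.

*Proof.* Fix a satisfying assignment and define three sets.

- $Q_0$ contains $h$, every $a_\ell$ with $\ell$ true, and, for each clause $C$, one $c_{C,i}$ with $\ell_{C,i}$ true.
- $Q_1$ contains $o$, every $b_x$, every $a_x$ with $x$ false, and one of the two remaining elements of each clause block.
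- $Q_2$ contains every $b_{\neg x}$, every $a_{\neg x}$ with $\neg x$ false, and the last element of each clause block.

Each set meets every block in a chain, so it is a chain. Adding $\{\top\}$ and the singletons of $D$ gives a partition into $k$ chains.

List the states as follows: first $\top$, then $D$, then $Q_0$ in increasing order, then $Q_1\cup Q_2$ in an order extending $\le$. Every step that changes the state moves strictly earlier in this list:

- This is clear for drops and for transitions to $\top$.
- It holds for arcs from $o$, since $o$ is last.
- It holds for $(b_\ell,h)$, which goes from $Q_1\cup Q_2$ to $Q_0$.
- The arc $(c_{C,i},a_{\ell_{C,i}})$ goes down in $\le$. If its source is in $Q_0$, so is its target. Hence it also moves earlier.

So a lossy run changes state fewer than $|Q|$ times. ∎

Add $\mathsf{win}$ to the chain $\{\top\}$. By Lemma 6, a lossy run of $\mathcal A$ from $o$ that is accepting or has infinitely many drops must read $\mathsf f$. It reads its first $\mathsf f$ at $\top$. By (1), the preceding word $u$ satisfies $o\cdot u=\top$, so $u\mathsf f\in K$. Lemma 4 gives $\mathrm{mem}(K\Sigma^\omega)\le k$.

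### 3.3 The arena $G_\varphi$

Eve has a vertex $v_x$ for each variable and a vertex $v_C$ for each clause. For $\ell\in\{x,\neg x\}$, write $v_\ell=v_x$. Each of these vertices has a *menu*, which is an antichain of $P$:
$$S(v_x)=\{b_x,b_{\neg x}\}\cup D,\qquad S(v_C)=\{c_{C,1},c_{C,2},c_{C,3}\}\cup D.$$
These menus have sizes $k-2$ and $k-1$, respectively.

Adam owns the initial vertex $s$ and a vertex $(v,p)$ for each Eve vertex $v$ and each $p\in S(v)$. The edges are:

| From | Label | To | For |
|---|---|---|---|
| $s$ | $\langle o,p\rangle$ | $v$ | $p\in S(v)$ |
| $v$ | $[p]$ | $(v,p)$ | $p\in S(v)$ |
| $v$ | $\mathsf f$ | $s$ | every Eve vertex $v$ |
| $(v,p)$ | $\sharp$ | $v$ | $p\in S(v)$ |
| $(v_C,c_{C,i})$ | $\langle c_{C,i},a_\ell\rangle$ | $v_\ell$ | $\ell=\ell_{C,i}$ |
| $(v_\ell,b_\ell)$ | $\langle b_\ell,h\rangle$ | $v_C$ | all $\ell$ and all $C$ |

**Lemma 7.** In $G_\varphi$, Eve can force the word to belong to $K^\omega$.

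*Proof.* She tracks the automaton state, restarting from $o$ at each visit to $s$. At $v_x$ this state lies in $S(v_x)\cup\{a_x,a_{\neg x},\top\}$. At $v_C$ it lies in $S(v_C)\cup\{h,\top\}$. She plays $\mathsf f$ if the state is $\top$, and otherwise plays a guard defined at the state.

After her first guard and Adam's answer, the state is $\top$, $h$ or some $a_\ell$. If a second guard $[p]$ is needed, then $p$ is strictly below the current state, so every answer leads to $\top$. The play therefore returns to $s$ after reading a word of $K$. ∎

### 3.4 A small strategy gives a satisfying assignment

**Lemma 8.** If Eve has an almost-sure strategy $\sigma$ for $K\Sigma^\omega$ in $G_\varphi$ with at most $k$ memory states, then $\varphi$ is satisfiable.

*Proof.* For $p\in S(v)$, let $M(v,p)$ be the set of memory states committed to $[p]$ at $v$. For fixed $v$, these sets are pairwise disjoint. We record two facts.

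**(a)** Some $m\in M(v,p)$ makes $(v,m,p)$ reachable. Indeed, Adam can enter $v$ by $\langle o,p\rangle$. The menu is an antichain, so $[p]$ is the only outgoing label defined at $p$. Observation 5 applies.

**(b)** At each Eve vertex $v$, some memory state plays $\mathsf f$ with positive probability. Otherwise Adam wins by entering $v$ and always answering $\sharp$. Such a state belongs to no $M(v,p)$.

At a clause vertex, (a) and (b) account for all $k$ memory states. Each $M(v_C,p)$ is a singleton, and the one remaining state plays $\mathsf f$ with positive probability.

At a variable vertex, they account for $k-1$ states. Call a literal $\ell$ *doubled* if $|M(v_\ell,b_\ell)|\ge2$. At most one of $x$ and $\neg x$ is doubled, so some assignment makes every doubled literal true. It remains to show that every clause contains a doubled literal.

Suppose that $C$ contains none. Consider the pairs $(v,p)$ of the form $(v_C,c_{C,i})$, or $(v_\ell,b_\ell)$ with $\ell$ in $C$. For each of them, $M(v,p)$ has a unique element $m(v,p)$. Call $(v,m(v,p))$ a *trapped configuration*. By (a), the triple $(v,m(v,p),p)$ is reachable.

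Let Adam play positionally. From $s$ he enters $v_C$ by $\langle o,c_{C,1}\rangle$. From $(v_C,c_{C,i})$ he takes the arc edge. From $(v_\ell,b_\ell)$ he takes the arc edge to $v_C$.

The first configuration at an Eve vertex is trapped. We claim that a trapped configuration is followed, at the next Eve vertex, only by trapped configurations. The distribution of the next configuration depends only on the current vertex and memory state. We may therefore determine its support from the reachable triple $(v,m(v,p),p)$, whatever the automaton state is in the actual play.

*From $(v_C,m(v_C,c_{C,i}))$.* Put $\ell=\ell_{C,i}$. Eve plays $[c_{C,i}]$ and Adam moves to $v_\ell$. For every possible new memory state $m'$, the triple $(v_\ell,m',a_\ell)$ is reachable. The only outgoing label defined at $a_\ell$ is $[b_\ell]$. Hence $m'\in M(v_\ell,b_\ell)$, and the new configuration is trapped.

*From $(v_\ell,m(v_\ell,b_\ell))$.* Eve plays $[b_\ell]$ and Adam moves to $v_C$. For every possible new memory state $m'$, the triple $(v_C,m',h)$ is reachable. So $m'$ plays neither $\mathsf f$ nor a padding guard. By the count at clause vertices, $m'=m(v_C,c_{C,i})$ for some $i$. The new configuration is trapped.

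Thus, with probability 1, Eve never plays $\mathsf f$. This contradicts the assumption on $\sigma$. ∎

If $\varphi$ is unsatisfiable, Lemmas 7 and 8 give $\mathrm{rmem}(K\Sigma^\omega)>k$. This proves Theorem 1 for $K\Sigma^\omega$.

## 4. Theorem 1 for prefix-independent objectives

Let $I=\Sigma^*K^\omega$. A word belongs to $I$ exactly when it contains infinitely many $\mathsf f$'s and, when it is cut after each $\mathsf f$, all but finitely many pieces belong to $K$.

A deterministic automaton can test each piece, using $Q$ and one failure state. It emits priority 2 at the end of a piece in $K$, priority 1 at the end of any other piece, and priority 3 elsewhere. It accepts if the least priority seen infinitely often is even. So $I$ has a parity automaton of polynomial size.

**Lemma 9.** If $\mathrm{rmem}(I)\le k$, then $\varphi$ is satisfiable.

*Proof.* By Lemma 7, Eve wins $G_\varphi$ for $I$. Let $\sigma$ be an almost-sure strategy with at most $k$ memory states. Letting Adam choose edges uniformly at random gives a finite Markov chain on pairs of a vertex and a memory state. We label its transitions by arena edges.

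Take a bottom strongly connected component $B$ reached with positive probability. Once in $B$, the chain almost surely traverses every finite path of $B$ infinitely often. Since $\sigma$ is almost-sure, $B$ contains an $\mathsf f$-transition, and hence a pair $(s,m_0)$. Only $\mathsf f$-edges enter $s$. So every path from $(s,m_0)$ that ends with its first $\mathsf f$ must be labelled by a word of $K$.

Let $\sigma'$ be $\sigma$ with initial memory $m_0$. Against any strategy of Adam, its finite plays of positive probability are paths in $B$. Thus the prefix ending with the first $\mathsf f$, if there is one, belongs to $K$.

Moreover, $\sigma'$ plays $\mathsf f$ almost surely. Otherwise Adam could beat $\sigma$ with positive probability: he would follow a finite play that can end in $(s,m_0)$, and then use his strategy avoiding $\mathsf f$ against $\sigma'$.

So $\sigma'$ is almost-sure for $K\Sigma^\omega$, and Lemma 8 applies. ∎

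**Lemma 10.** If $\varphi$ is satisfiable, then $\mathrm{mem}(I)\le k$.

*Proof.* Use the state set $Q$ and the chains of Lemma 6, now with the transition $\top\cdot\mathsf f=o$. The automaton is still monotone. Fix an arena that Eve wins. We decompose it by a standard transfinite iteration, as in [Zie98].

For a set $Y$ of vertices, consider the product game on positions $(v,q)$ with $v\notin Y$, with these rules:

- An edge entering $Y$ wins immediately for Eve, whatever its label.
- Any other edge with an undefined transition loses immediately.
- An infinite play is won if it reads $\mathsf f$ infinitely often.

This is a Büchi game. Let $Z(Y)$ be Eve's winning region and $\tau_Y$ a positional strategy winning from all of it. By monotonicity, $(v,q)\in Z(Y)$ implies $(v,\top)\in Z(Y)$.

Put $Y_0=\emptyset$ and $Y_{\xi+1}=Y_\xi\cup\{v:(v,\top)\in Z(Y_\xi)\}$, taking unions at limit ordinals. Let $Y_\infty$ be the set at which this sequence stabilises.

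Adam wins from every $v\notin Y_\infty$. He follows his winning strategy from $(v,\top)$ in the game for $Y_\infty$, restarting with state $\top$ after each undefined transition. The resulting word has finitely many $\mathsf f$'s, or has infinitely many disjoint factors that are undefined from $\top$. Such factors are undefined from every state, so in both cases the word is outside $I$. Hence the initial vertex lies in $Y_\infty$.

Say that $v$ has *rank* $\xi$ if $v\in Y_{\xi+1}\setminus Y_\xi$. Eve's memory states are the chains, with any one of them initial. At a vertex $v$ of rank $\xi$ with memory $m$, she selects the least $p\in m\cup\{\top\}$ such that $(v,p)\in Z(Y_\xi)$. This exists because $\top$ qualifies. If she owns $v$, she plays $\tau_{Y_\xi}(v,p)$. After a letter $a\in\Sigma$ for which $p\cdot a$ is defined, the memory becomes the chain of $p\cdot a$. In all other cases, including $\varepsilon$-edges, it is unchanged.

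Each step either enters $Y_\xi$ or stays in $Z(Y_\xi)$ in the product, so the rank never increases. Consider a suffix of the play with constant rank $\xi$. Let $p_i$ be the selected states and $a_i$ the labels. Then $p_i\cdot a_i$ is defined and is a candidate at the next vertex, so $p_{i+1}\le p_i\cdot a_i$.

This suffix contains a letter. Otherwise $p_i$ would eventually be constant, and the play would follow $\tau_{Y_\xi}$ forever without reading $\mathsf f$. After that letter, the selected state always belongs to the current chain, so the selected states form a lossy run.

If this run read only finitely many $\mathsf f$'s, it would have finitely many drops by Lemma 6. It would then eventually follow $\tau_{Y_\xi}$, again a contradiction. So it reads infinitely many $\mathsf f$'s. Between consecutive ones it goes from $o$ to $\top$, and by (1) the corresponding piece lies in $K$. The word therefore belongs to $I$. ∎

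This completes the proof of Theorem 1.

## 5. Three memory states: proof of Theorem 2

We again reduce from 3-SAT. The new poset $P$ has the following blocks, each entirely below the next:

1. The block $\{b\}$.
2. For each clause $C$, a chain $c_{C,1}<c_{C,2}<c_{C,3}<g_C$.
3. For each variable $x$, an antichain $\{a_x,a_{\neg x}\}$.
4. The block $\{h\}$.
5. The block $\{o\}$.

Each arc letter carries a set of colours, and guards carry none:

| Arc | Colours |
|---|---|
| $(b,h)$ | $1,2,3$ |
| $(c_{C,i},g_C)$ | $i$ |
| $(a_{\neg\ell_{C,i}},c_{C,i})$ | none |
| $(o,b)$ and all $(o,a_\ell)$ | none |

Let $W$ consist of the infinite words that have a run from $o$ in $\mathcal T(P,R)$ and in which some colour occurs only finitely often. This is a Rabin condition on $\mathcal T(P,R)$.

To obtain a deterministic co-Büchi automaton, add a pointer $i\in\{1,2,3\}$ that advances cyclically whenever colour $i$ is read. Require that it advance only finitely often.

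### If $\varphi$ is satisfiable, then $\mathrm{mem}(W)\le3$

Fix a satisfying assignment and use the chains
$$Q_0=\{a_\ell:\ell\text{ true}\}\cup\{c_{C,i}:\ell_{C,i}\text{ false}\}\cup\{g_C:C\text{ a clause}\}\cup\{h\},$$
$Q_1=P\setminus Q_0$, and $\{\top\}$.

We check the hypothesis of Lemma 4. By (1), every word read by a lossy run from $o$ has a run. Acceptance depends only on the letters, so it remains to consider lossy runs with infinitely many drops.

No step goes from $Q_0$ to $Q_1$, and none leaves $\{\top\}$. So such a run eventually stays in one chain, where it makes infinitely many upward steps. The only upward steps within $P$ are the arcs $(b,h)$ and $(c_{C,i},g_C)$, which end in $Q_0$. The final chain is therefore $Q_0$.

Since $b\notin Q_0$, no step within $Q_0$ moves to a later block. The run thus eventually stays in the block of one clause $C$. An arc letter read at a state other than its source leads to $\top$. So from then on, the only arc letters read are $\langle c_{C,i},g_C\rangle$ with $\ell_{C,i}$ false. Some literal of $C$ is true, and its colour occurs only finitely often. Lemma 4 applies.

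### If $\mathrm{mem}(W)\le3$, then $\varphi$ is satisfiable

Build an arena with an Adam vertex $\hat p$ for each $p\in P$, starting at $\hat o$. Eve has a vertex $v_{pq}$ for each arc $(p,q)$ and a vertex $v_x$ for each variable. There is also a sink with a loop labelled $[b]$, a letter defined at every state. The other edges are as follows.

- From $\hat r$, an $\varepsilon$-edge leads to each $v_{pq}$ with $p\le r$.
- From $v_{pq}$, the letter $\langle p,q\rangle$ leads to $\hat q$, and $[\top]$ leads to the sink.
- From $\hat a_x$ and $\hat a_{\neg x}$, an $\varepsilon$-edge leads to $v_x$.
- From $v_x$, the letters $[a_x]$ and $[a_{\neg x}]$ lead to the sink.

The automaton state at $\hat p$ is always $p$ or $\top$. Eve wins by playing $[\top]$ at $v_{pq}$ exactly when the state is $\top$, and a defined guard at $v_x$. Since $R$ is acyclic, every such play reaches the sink.

Take a pure winning strategy with three memory states that keeps its memory on $\varepsilon$-edges. Call $(p,m)$ *honest* if $(\hat p,m,p)$ is reachable. Write $(p,m)\to(q,m')$ if, at $v_{pq}$ with memory $m$, Eve plays $\langle p,q\rangle$ and updates to $m'$. Two facts follow from the construction.

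- If $(p,m)$ is honest and $(p,q)$ is an arc, then $(p,m)\to(q,m')$ for some honest $(q,m')$.
- Adam can trigger a step $(p,m)\to(q,m')$ from any $\hat r$ with $r\ge p$, provided the memory is $m$.

Some memory state plays $[\top]$ at $v_{bh}$. Otherwise Adam could repeat $\langle b,h\rangle$ forever, producing all three colours. This state occurs in no honest pair, because every $\hat p$ has an $\varepsilon$-edge to $v_{bh}$. So honest pairs use at most two memory states.

Following the arcs $(o,b)$ and $(b,h)$ gives honest pairs $(b,\beta)\to(h,\gamma)$. We have $\beta\ne\gamma$, since otherwise Adam could repeat this step forever. Hence honest pairs use only $\beta$ and $\gamma$. Furthermore,

$$\text{there is no step }(p,\gamma)\to(q,\beta)\text{ with }p\le h.\tag{2}$$

Otherwise Adam could alternate that step with $(b,\beta)\to(h,\gamma)$ forever.

For each variable $x$, the arcs from $o$ give honest pairs for both $a_x$ and $a_{\neg x}$. These two states cannot be honest with the same memory state, since they require different moves at $v_x$. So exactly one $\ell\in\{x,\neg x\}$ has $(a_\ell,\gamma)$ honest. Declare that literal true.

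Suppose a clause $C$ is false. Then $(a_{\neg\ell_{C,i}},\gamma)$ is honest for $i=1,2,3$, and (2) gives
$$(a_{\neg\ell_{C,i}},\gamma)\to(c_{C,i},\gamma)\to(g_C,\gamma).$$
Adam can reach $\hat g_C$ with memory $\gamma$ and then trigger the three steps $(c_{C,i},\gamma)\to(g_C,\gamma)$ in rotation. All three colours occur infinitely often, a contradiction. So $\varphi$ is satisfied. ∎

## 6. Randomised memory: proof of Theorem 3

Let $H=(N,E)$ be a simple graph without isolated vertices. The automaton has states $\{\iota\}\cup N\cup E$, with initial state $\iota$. The only strict comparisons are $u<e$ when $u$ is an endpoint of $e$. The letters are:

- a guard $[p]$ for each state $p$, acting as in Section 2;
- a *start letter* $s_p$ for each $p\in N\cup E$, defined only at $\iota$ and leading to $p$;
- an *incidence letter* $(u,e)$ for each endpoint $u$ of $e$, defined at the states $q\ge u$ and leading to $e$.

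This automaton is monotone. Let $W_H$ consist of the infinite words that have a run and contain at least two different incidence letters infinitely often. A deterministic Büchi automaton of polynomial size recognises $W_H$ by also remembering the last incidence letter.

### Lower bound

Let $X$ be a maximum independent set, and put $S=\{\iota\}\cup X\cup E$. The arena starts at Eve's only vertex $v$. For each $p\in S$, she can play $[p]$ and move to an Adam vertex. Adam then returns to $v$ as follows:

- After $[\iota]$, he plays any $s_p$ with $p\in X\cup E$.
- After $[u]$, he plays any $(u,e)$ with $u\in e$.
- After $[e]$, where $e=\{u,u'\}$, he follows a path labelled $(u,e)(u',e)$.

Eve wins by always playing the guard of the current state.

Let $\sigma$ be almost-sure. We claim that each $p\in S$ has a reachable triple $(v,m_p,p)$ at which $\sigma$ plays $[p]$ with positive probability. For $p\in\{\iota\}\cup X$, this follows from Observation 5.

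Suppose the claim fails for an edge $e$. In state $e$, Eve can then play only $[u]$ with $u\in e\cap X$. There is at most one such $u$, because $X$ is independent, and Observation 5 forces there to be one. Adam plays $s_e$ and then always answers $(u,e)$. The state remains $e$ and only one incidence letter occurs, a contradiction.

If $m_p=m_q$, Observation 5 gives both $p\le q$ and $q\le p$. Hence $\sigma$ has at least $|S|=1+|E|+\alpha(H)$ memory states.

### Upper bound

Fix a finite arena that Eve wins, and let $Z$ be her winning region in its product with the automaton. An edge from $v$ to $v'$ labelled $a$ is *safe* at $(v,p)\in Z$ if $p\cdot a$ is defined and $(v',p\cdot a)\in Z$. In $Z$, Eve always has a safe edge, and all of Adam's edges are safe.

Put $X_v=\{u\in N:(v,u)\in Z\}$, and let $E(X_v)$ be the set of edges of $H$ with both endpoints in $X_v$. At vertex $v$, Eve's memory holds an element of
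$$S_v=\{p:(v,p)\in Z\}\setminus E(X_v).$$
Deleting one endpoint of each edge in $E(X_v)$ leaves an independent subset of $X_v$. Therefore
$$|S_v|\le1+|E|+|X_v|-|E(X_v)|\le1+|E|+\alpha(H).$$
Updates see the arena edge taken, so the sets $S_v$ can be numbered separately within one memory set of this size.

The memory starts at $\iota$. With memory $p$, Eve chooses uniformly among the safe edges. After an edge labelled $a$ into $v'$, the memory becomes $p\cdot a$. If this state belongs to $E(X_{v'})$, it is immediately *replaced* by one of its two endpoints, chosen uniformly. The new memory lies in $S_{v'}$. By monotonicity, the memory is always at most the true automaton state, so the word has a run.

Fix an incidence letter $c=(u,e)$. From every position of $Z$, Eve can force an incidence letter other than $c$ using only safe edges, since a winning strategy does so. The product is finite, so a positional attractor strategy achieves this within $|Z|$ steps.

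Suppose Eve's random moves follow this attractor strategy. Within $|Z|$ steps, either the desired letter occurs or a replacement occurs. With probability at least $1/2$, a replacement selects an endpoint $u'\ne u$. The memory then remains $u'$ until the next incidence letter. If she follows the attractor strategy again, that letter occurs within $|Z|$ further steps. It has the form $(u',e')$, and so differs from $c$.

Let $\Delta$ be the maximum out-degree of the arena. From every configuration, whatever Adam does, an incidence letter other than $c$ occurs within $2|Z|$ steps with probability at least $\tfrac12\Delta^{-2|Z|}$. Such letters therefore occur infinitely often almost surely. This holds for each of the finitely many $c$, so almost surely two different incidence letters occur infinitely often. ∎

Finally, $\mathrm{rmem}(W_H)\le|E|+j$ holds exactly when $H$ has no independent set of size $j$. This gives the claimed coNP-hardness.

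## 7. Remaining questions

Deciding $\mathrm{mem}(W)\le k$ is in P for $k=1$ [CO24] and NP-complete for each $k\ge3$. We do not settle $k=2$. For $\mathrm{mem}_0$ and $\mathrm{rmem}$, our hardness results for fixed $k$ start at $k=4$, and we claim no matching complexity upper bounds.
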